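\documentclass[12pt]{amsart}
\usepackage{hyperref}

\DeclareMathOperator{\ad}{ad}

\newtheorem{dummy}{Dummy}
\newtheorem{lemma}[dummy]{Lemma}
\newtheorem{theorem}[dummy]{Theorem}

\begin{document}

\title[The sandwich theorem for thin Lie algebras]{A short proof of the sandwich theorem\\ for thin Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mattarei proved that an infinite-dimensional thin Lie algebra $L$ whose second diamond has degree larger than five
contains a nonzero element $y$ of degree one with $[Lyy]=0$.
We give a short, self-contained proof.
It rests on the fact that the centralizer of two elements is a subalgebra,
and requires no analysis of the diamonds.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $L=\bigoplus_{i\ge 1}L_i$ be an infinite-dimensional graded Lie algebra over a field $F$,
generated by a two-dimensional component $L_1$.
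Suppose $L$ has the {\em covering property,} which means that $[zL_1]=L_{i+1}$ whenever $0\neq z\in L_i$.
Then every $L_i$ has dimension one or two, and in the second case it is called a {\em diamond}.
If $L_1$ is the only diamond, then $L$ is of {\em maximal class}~\cite{CMN}.
Otherwise $L$ is {\em thin,} and the diamond of least degree after $L_1$ is its {\em second diamond}.

Thin Lie algebras with second diamond in degree $3$ or $5$ include some associated with the classical types $A_1$ and $A_2$, see~\cite{CMNS}.
Mattarei~\cite{Mat:sandwich} showed that all thin Lie algebras with a later second diamond share the following property.
Lie products are left-normed and written without commas, so $[abc]=[[ab]c]$.

\begin{theorem}[Mattarei]\label{thm:main}
If the second diamond of a thin Lie algebra $L$ has degree $k>5$, then $[Lyy]=0$ for some nonzero $y\in L_1$.
\end{theorem}

Outside characteristic two this makes $y$ a {\em sandwich element} in the sense of Kostrikin~\cite{Kos}.
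The theorem is used in the structure theory and the classification of Nottingham algebras~\cite{AM,ACM}.
Both of those papers refer to~\cite{Mat:sandwich} for it, and we know of no other proof in full generality.

In characteristic two the proof in~\cite{Mat:sandwich} is immediate, and we reproduce it.
In the other characteristics it studies the earliest component $L_j$ with $[L_jyy]\neq 0$.
A sequence of three lemmas and two corollaries shows that $L_j$ is a diamond and describes the three components before it,
after which two Lie calculations produce a contradiction.

We replace all of that with Lemma~\ref{lemma:step}, which concerns the centralizer $C$ of $y$ and $L_2$.
A nonzero element of $C$ of degree $i$ forces $(\ad y)^2$ to vanish in degrees $i$, $i+1$ and $i+2$,
and it yields another nonzero element of $C$ at most three degrees higher.
Since $y\in C$, the theorem follows.

Two ingredients have antecedents.
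The relation in Lemma~\ref{lemma:commute} is equivalent to the relation $[yxxxy]=0$ obtained in~\cite{Mat:sandwich},
and our proof is a rearrangement of the one given there.
(A much stronger result, which we do not need, is in~\cite{CJ}.)
Also, Equation~\eqref{eq:key} is akin to a calculation in~\cite[Sections~3 and~4]{Mat:chains},
where the commutation of $[yx\cdots x]$ with the next such element is used to bound from below
the constituent lengths of an algebra of maximal class, and the length of the chain after the second diamond of a thin algebra.
Our contribution is to carry out the induction on the elements of $C$, so that the diamonds never need to be examined.

\section{A centralizer in thin Lie algebras}\label{sec:proof}

Throughout this section $L$ is a thin Lie algebra with $\dim(L_3)=1$.
Because $L_2$ and $L_3$ are one-dimensional, some nonzero $y\in L_1$ satisfies $[L_2y]=0$.
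We complete it to a basis $x,y$ of $L_1$, and set
\[
y_0=y,\qquad y_{n+1}=[y_nx].
\]
Thus $y_n\in L_{n+1}$, and $[y_1y]=0$.
Theorem~\ref{thm:main} is contained in Theorems~\ref{thm:two} and~\ref{thm:not_two} below.

\begin{theorem}\label{thm:two}
If $F$ has characteristic two, then $[Lyy]=0$.
\end{theorem}

\begin{proof}
In characteristic two the square of a derivation is a derivation.
The derivation $(\ad y)^2$ annihilates the generators $x$ and $y$, and so it is zero.
\end{proof}

For the other characteristics we need some relations of low degree.

\begin{lemma}\label{lemma:commute}
If $F$ has characteristic not two and $\dim(L_5)=1$, then $y$, $y_1$ and $y_2$ commute with one another.
\end{lemma}

\begin{proof}
Applying the derivation $z\mapsto[zx]$ to $[y_1y]=0$ three times in succession, we get
\begin{equation}\label{eq:derive}
[y_2y]=0,\qquad
[y_3y]+[y_2y_1]=0,\qquad
[y_4y]+2[y_3y_1]=0.
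\end{equation}
It remains to show that $s=[y_2y_1]$ is zero.
We have $[sx]=[y_3y_1]$, and $[sy]=0$ because $y$ commutes with $y_1$ and $y_2$.
If $s\neq 0$, then $s$ spans $L_5$, which contains $y_4$.
Hence $[y_4y]=0$, and the last relation in~\eqref{eq:derive} gives $[sx]=0$.
But then $L_6=[sL_1]=0$, which is impossible as $L$ is infinite-dimensional.
\end{proof}

Now let $C$ be the centralizer of $y$ and $y_1$ in $L$, which is a subalgebra.
Since $[ty_1]=[tyx]-[txy]$, we have
\[
C=\{t\in L: [ty]=[txy]=0\}.
\]

\begin{lemma}\label{lemma:step}
Suppose $y_2\in C$, and let $t$ be a nonzero element of $C\cap L_i$. Then
\begin{enumerate}
\item[(a)] $[L_jyy]=0$ for $j=i,\ i+1,\ i+2$;
\item[(b)] $C$ contains a nonzero element of $L_{i+1}$ or of $L_{i+3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Expanding $[ty_2]=[tyxx]-2[txyx]+[txxy]$, and using that $C$ is a subalgebra, we find
\begin{equation}\label{eq:key}
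[txxy]=[ty_2]\in C.
\end{equation}
As $[ty]=0$, the covering property gives $L_{i+1}=F[tx]$; in particular, $[tx]\neq 0$.
Hence $[L_{i+1}y]=0$, which proves~(a) for $j=i$ and $j=i+1$.
It also follows that $L_{i+2}=F[txx]$, so~\eqref{eq:key} proves~(a) for $j=i+2$.

If $[txxy]\neq 0$, this element proves~(b).
Otherwise $[txy]=[txxy]=0$, which says that $[tx]\in C$.
\end{proof}

\begin{theorem}\label{thm:not_two}
If $F$ has characteristic not two and $\dim(L_5)=1$, then $[Lyy]=0$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lemma:commute}, both $y$ and $y_2$ lie in $C$.
Starting from $y\in C\cap L_1$, part~(b) of Lemma~\ref{lemma:step} produces nonzero homogeneous elements of $C$
in degrees $1=i_1<i_2<\cdots$, with $i_{n+1}-i_n\le 3$.
Every positive integer $j$ is one of $i_n$, $i_n+1$, $i_n+2$ for some $n$, and so $[L_jyy]=0$ by part~(a).
\end{proof}

\section{The hypotheses and the diamonds}\label{sec:remarks}

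The assumptions of Theorem~\ref{thm:not_two} on the characteristic and on $L_5$ serve only to obtain $[y_2y_1]=0$.
According to~\eqref{eq:derive}, that relation is equivalent to $[yxxxy]=0$.
Our argument therefore shows, over any field, that the covering property together with $[yxy]=[yxxxy]=0$ implies $[Lyy]=0$.
The second relation cannot be omitted:
as explained in~\cite[Section~2]{Mat:sandwich}, the thin algebra of type $A_2$ from~\cite{CMNS}
has $\dim(L_3)=1$ and $[L_5yy]\neq 0$.

Under the same two relations, information on the diamonds comes out of the proof as a by-product.
The components $L_{i_n+1}$ and $L_{i_n+2}$ are one-dimensional for every $n$, by the proof of Lemma~\ref{lemma:step}.
Hence each diamond after the first has degree $i_{n+1}=i_n+3$ for some $n$.
This recovers the fact, which also follows from~\cite{Mat:sandwich},
that any two diamonds are then separated by at least two one-dimensional components.

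\end{document}
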